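\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\rank}{rank}

\newcommand{\B}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cW}{\mathcal W}
\newcommand{\bfM}{\mathbf M}
\newcommand{\ol}{\overline}

\begin{document}

\title[The growth of Betti numbers]{The growth of Betti numbers of monomial ideals and multigraded modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R=\Bbbk[x_1,\dots,x_m]$ be $\mathbb Z^m$-graded, and let $\beta_i$ be the $i$th total Betti number of a finitely generated multigraded $R$-module. For the quotient of $R$ by a monomial ideal we prove that $(i+1)\beta_{i+1}\le\beta_i(\beta_i-1)$ and that $\beta_{i+j}\le\beta_i\beta_j$. In the other direction, the ranks of the differentials after the first can be prescribed at will, provided each stays below the squares of the preceding ones by a polylogarithmic factor. This determines, up to such a factor, how large $\beta_{i+1}$ can be in terms of $\beta_i$. It also shows that the Betti numbers of monomial ideals can violate the Kruskal--Katona inequality at every step $i\ge2$. For a multigraded module whose matroid has rank $r$ we prove that $\beta_{i+1}\le\beta_i^{\,r+1}$. When $r$ is not restricted, the ranks can be prescribed at will as soon as each exceeds a fixed multiple of a power of the logarithm of the later ones.
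\end{abstract}

\maketitle

\section*{Introduction}

We fix a field $\Bbbk$ and give $R=\Bbbk[x_1,\dots,x_m]$ its $\mathbb Z^m$-grading. Let $L$ be a finitely generated multigraded $R$-module, let
\[
\cdots\longrightarrow F_2\longrightarrow F_1\overset{\Phi}\longrightarrow F_0\longrightarrow L\longrightarrow 0
\]
be its minimal multigraded free resolution, and put $\beta_i=\rank F_i$. We ask which sequences $(\beta_i)$ can occur when $m$ is arbitrary, and in particular how large $\beta_{i+1}$ can be in terms of $\beta_i$.

Under a genericity hypothesis the Betti numbers are combinatorial. Charalambous and Tchernev \cite{CT} express them as $\beta$-invariants of minors of the matroid of $\Phi$ introduced in \cite{T}. Extending \cite{BPS}, they also show that a quotient $R/I$ of generic type is resolved by its Scarf complex. The Betti sequence of such a quotient is the $f$-vector of a simplicial complex, so the Kruskal--Katona theorem gives $\beta_{i+1}\le\beta_i^{(i+1)/i}$. Hibi, Kimura and Murai \cite{HKM} obtained $f$-vectors for further classes of monomial ideals, including the edge ideals of chordal graphs. We know of no earlier monomial ideal for which this fails.

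Without genericity there are the upper bounds of Taylor and of Beecher \cite{Be} in terms of the presentation, and the lower bounds of Brun and R\"omer \cite{BR} in terms of the projective dimension. Applied to a syzygy module, Beecher's theorem gives $\beta_{i+1}\le2^{\beta_i}$. More is known about the degrees of syzygies. For monomial ideals, Herzog and Srinivasan \cite{HS} proved that the maximal shifts satisfy $t_{i+1}\le t_i+t_1$. Adiprasito, Bj\"orner, Hakavuori, Margaritis and Welker \cite{ABHMW} proved the subadditivity conjecture $t_{i+j}\le t_i+t_j$, by showing that each multidegree of $F_{i+j}$ is the join of a multidegree of $F_i$ and a multidegree of $F_j$. This is the closest earlier work. It controls which multidegrees occur, but not their multiplicities.

Our first results are inequalities for the Betti numbers themselves. For every monomial quotient $R/I$ we prove
\[
\binom{i+1}{k}\beta_{i+1}\le\Bigl(\beta_k-\binom ik\Bigr)\beta_i\quad(1\le k\le i)
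\qquad\text{and}\qquad
\beta_{i+j}\le\beta_i\beta_j,
\]
see Theorem~\ref{T:ideals} and Corollary~\ref{C:submult}. The second inequality holds in a multigraded form which contains the subadditivity theorem. For a module whose matroid has rank $r$ we prove that $\beta_{i+1}\le\beta_i^{\,r+1}$ at every step, Theorem~\ref{T:modules}.

Our main construction, Theorem~\ref{T:main}, produces minimal resolutions whose differentials have exactly prescribed ranks. Together with the inequalities it shows that the largest value of $\beta_{i+1}(R/I)$ subject to $\beta_i(R/I)\le n$ lies between
\[
\varepsilon_i\,\frac{n^2}{(\log n)^{2i-2}}\qquad\text{and}\qquad\frac{n(n-1)}{i+1}
\]
for all large $n$, where $\varepsilon_i>0$, Corollary~\ref{C:ideals}. Thus the true exponent is $2$ for every $i$, and not $(i+1)/i$. Betti sequences that are not $f$-vectors occur already for an ideal with $50$ generators, and for edge ideals, Examples~\ref{E:HS} and~\ref{E:edge}. For multigraded modules the same theorem shows that the only constraints on the ranks are of polylogarithmic size. One consequence concerns the theorem of Bruns \cite{Br}, by which every finite free resolution agrees, from the third step on, with the resolution of an ideal. It has no analogue for multigraded modules and monomial ideals, however many steps are discarded, Corollary~\ref{C:modules}. We do not obtain an exact list of all Betti sequences, and the logarithmic gaps remain.

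The paper is arranged as follows. Section~1 fixes notation. In Section~2 we build a contracting homotopy adapted to the matroid and use it to compare consecutive Betti numbers. In Section~3 we derive submultiplicativity from a double complex. In Section~4 we construct resolutions from families of acyclic subcomplexes, and describe a lifting which turns large shifts into large Betti numbers. Section~5 applies the lifting to prove the realization theorem.

\section{Preliminaries}

All complexes are bounded and live in nonnegative homological degrees. Free modules have finite rank and come with a homogeneous basis. Multidegrees are compared componentwise, $\alpha\vee\gamma$ is their componentwise maximum, and $\gamma<\alpha$ means that $\gamma\le\alpha$ and $\gamma\ne\alpha$. Squarefree multidegrees are identified with sets. Logarithms are to base $2$.

\subsection{Frames}
Let $F$ be a complex of multigraded free modules, and let $\B_i$ be the basis of $F_i$. Setting every variable equal to $1$ gives a complex of vector spaces $\ol F$ with the same bases and the same ranks of differentials. It is called the \emph{frame} of $F$, see \cite{PV}. If $f'$ occurs in $\partial f$ then $\deg f'\le\deg f$. Conversely, a based complex of vector spaces with multidegrees satisfying this condition is the frame of a unique $F$. The complex $F$ is minimal when the inequality is always strict.

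We write $F(\alpha)$ for the subcomplex of $\ol F$ spanned by the basis elements of degree $\le\alpha$. It is isomorphic to the degree $\alpha$ component of $F$. Hence $F$ is a resolution if and only if no $F(\alpha)$ has homology in positive degree.

We write $F[\alpha]$ for the quotient of $F(\alpha)$ by the span of the basis elements of degree $<\alpha$. It is the degree $\alpha$ component of $F/(x_1,\dots,x_m)F$. If all the $F(\alpha)$ are exact, then $F$ is split exact, and so all the $F[\alpha]$ are exact.

\subsection{The matroid of a presentation}
Now let $F$ be the minimal resolution of $L$. Then $F[\alpha]$ has zero differential and $\beta_{i,\alpha}=\dim F[\alpha]_i$. No element of $\B_i$ with $i\ge1$ is a cycle. If $r_i$ is the rank of $F_i\to F_{i-1}$, then $\beta_i=r_i+r_{i+1}$ for $i\ge1$.

Put $S=\B_1$. The vectors $\partial a\in\ol F_0$ with $a\in S$ represent the matroid $\bfM=\bfM(\Phi,S)$ of \cite{T,CT}. Its rank is $r=r_1\le\beta_0$. We let $V$ be the span of all these vectors, and $V_\alpha$ the span of those with $\deg a\le\alpha$. For $L=R/I$ we have $V=\Bbbk$, and $V_\alpha=V$ exactly when $x^\alpha\in I$.

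\subsection{Known bounds}\label{S:known}
Brun and R\"omer \cite{BR} proved that a multigraded module of projective dimension $p$ has $\beta_k\ge\binom pk$. The basis elements of $F$ of degree $\le\alpha$ span a subcomplex which is again a minimal resolution. Applying their theorem to it gives
\begin{equation}\label{E:BR}
\bigl|\{g\in\B_k\mid\deg g\le\deg f\}\bigr|\ge\binom lk\qquad\text{for } f\in\B_l,\ k\le l.
\end{equation}

Beecher \cite{Be} proved that $\beta_j\le\binom{\beta_1}{r+j-1}\binom{r+j-3}{j-2}$ for $j\ge2$. Applying this to syzygy modules gives
\begin{equation}\label{E:Be}
\beta_{k+1}\le2^{\beta_k}\qquad\text{and}\qquad\beta_l\le4^{\beta_k}\qquad\text{for }1\le k<l.
\end{equation}

We call $(\beta_i)$ an \emph{$f$-vector} if some simplicial complex has exactly $\beta_i$ faces with $i$ vertices, for every $i$. The Kruskal--Katona theorem then gives $\beta_{i+1}\le\beta_i^{(i+1)/i}$ and $\beta_3\le(2\beta_2)^{3/2}/6$.

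For Hochster's formula and the standard properties of Stanley--Reisner rings we refer to \cite{BH}.

\section{Consecutive Betti numbers}

It is classical that each element of $I$ acts null-homotopically on the resolution of $R/I$. We need a version for modules which keeps track of joins of multidegrees.

\begin{lemma}\label{L:key}
Let $i\ge1$ and $\gamma\le\alpha$. Suppose that $V_{\deg f}\subseteq V_\gamma$ for every $f\in\B_i$ with $\deg f<\alpha$. Then
\[
\beta_{i+1,\alpha}\le\bigl|\{f\in\B_i\mid\deg f<\alpha,\ \deg f\vee\gamma=\alpha\}\bigr|.
\]
\end{lemma}

\begin{proof}
Put $D_0=V_\gamma$. For $k\ge1$ let $D_k$ be spanned by the $f\in\B_k$ with $V_{\deg f}\subseteq V_\gamma$. Since $V_\delta$ increases with $\delta$, these spaces form a subcomplex $D$ of $\ol F$. We construct linear maps $h\colon D_k\to\ol F_{k+1}$ such that $\partial h+h\partial$ is the identity on $D$, and such that
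\[
h(D_0)\subseteq F(\gamma),\qquad h(f)\in F(\deg f\vee\gamma)\ \text{ for each basis element $f$ of $D_k$, $k\ge1$}.
\]
On $D_0$ we take a linear section of the surjection $F(\gamma)_1\to V_\gamma$. Let $k\ge1$, suppose $h$ is defined below degree $k$, and let $f$ be a basis element of $D_k$. Then $f-h\partial f$ lies in $F(\deg f\vee\gamma)$. It is a cycle, because $\partial h\partial f=\partial f$. The complex $F(\deg f\vee\gamma)$ is exact in degree $k$, so it contains an element $h(f)$ with $\partial h(f)=f-h\partial f$.

Now let $z\in\B_{i+1}$ have degree $\alpha$. By minimality $\partial z=\sum c_ff$, where $f$ runs over the elements of $\B_i$ of degree $<\alpha$. All of these lie in $D_i$. Hence $\partial h\partial z=\partial z$, and $z-\sum c_fh(f)$ is a cycle of $F(\alpha)$. It is therefore a boundary in $F(\alpha)$, and so its image in $F[\alpha]$ is zero. Thus $F[\alpha]_{i+1}$ is spanned by the images of the $h(f)$ with $\deg f<\alpha$. Such an image is zero unless $\deg f\vee\gamma=\alpha$.
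\end{proof}

\begin{theorem}\label{T:modules}
Let $L$ be a multigraded module whose matroid $\bfM$ has rank $r$ and has $\iota$ nonempty independent sets. Then for all $i\ge1$
\[
\beta_{i+1}\le\iota\,\beta_i\qquad\text{and}\qquad
\beta_{i+1}\le\beta_i\sum_{k=1}^r\binom{\beta_i}{k}\le\beta_i^{\,r+1}.
\]
\end{theorem}

\begin{proof}
Suppose that for every $\alpha$ with $\beta_{i+1,\alpha}\ne0$ some $\gamma$ in a fixed set $\Gamma$ satisfies the hypotheses of Lemma~\ref{L:key}. A pair $(f,\gamma)$ is counted only for $\alpha=\deg f\vee\gamma$, so $\beta_{i+1}\le|\Gamma|\,\beta_i$.

For the first inequality, choose a maximal independent subset of $\{a\in S\mid\deg a\le\alpha\}$. It is nonempty. The join $\gamma$ of its degrees satisfies $\gamma\le\alpha$ and $V_\gamma=V_\alpha$.

For the second, consider the spaces $V_{\deg f}$ with $f\in\B_i$ and $\deg f<\alpha$. There is at least one, and their sum has dimension at most $r$. So the sum is already attained by $k$ of them, with $1\le k\le r$. Let $\gamma$ be the join of the corresponding $k$ degrees.
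\end{proof}

For monomial ideals every $\gamma\le\alpha$ with $x^\gamma\in I$ can be used, and averaging over $\gamma$ improves the constants.

\begin{theorem}\label{T:ideals}
Let $I$ be a monomial ideal and $\beta_i=\beta_i(R/I)$. Then for $1\le k\le i$
\[
\binom{i+1}{k}\beta_{i+1}\le\Bigl(\beta_k-\binom ik\Bigr)\beta_i.
\]
In particular $(i+1)\beta_{i+1}\le(\beta_1-i)\beta_i$ and $(i+1)\beta_{i+1}\le\beta_i(\beta_i-1)$.
\end{theorem}

\begin{proof}
Let $g\in\B_k$ and $\gamma=\deg g$. Then $V_\gamma=V$, so Lemma~\ref{L:key} applies to every $\alpha\ge\gamma$. An element $f$ counted in the lemma has $\gamma\not\le\deg f$, and it is counted for only one $\alpha$. Therefore
\[
\bigl|\{z\in\B_{i+1}\mid\deg g\le\deg z\}\bigr|\le\bigl|\{f\in\B_i\mid\deg g\not\le\deg f\}\bigr|.
\]
Sum this over all $g\in\B_k$. By \eqref{E:BR}, each $z$ is counted at least $\binom{i+1}k$ times on the left, and each $f$ at most $\beta_k-\binom ik$ times on the right.
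\end{proof}

\begin{remark}
The case $k=1$ says that $\beta_i/\binom{\beta_1}{i}$ is nonincreasing for $0\le i\le\beta_1$. This refines Taylor's bound $\beta_i\le\binom{\beta_1}i$, and it is an equality at every step when the Taylor resolution is minimal.
\end{remark}

\section{The join of two resolutions}

Let $F$ and $G$ be complexes of multigraded free modules. Following Herzog \cite{H}, we let $F*G$ be the complex with frame $\ol F\otimes\ol G$ and with $\deg(f\otimes g)=\deg f\vee\deg g$. For every $\alpha$ we have
\[
(F*G)(\alpha)=F(\alpha)\otimes G(\alpha).
\]
In the next theorem we assume that the degrees of the elements of $S$ lie in $\mathbb N^m\smallsetminus\{0\}$. This holds for $R/I$, and in general it holds after a shift.

\begin{theorem}\label{T:join}
Let $i,j\ge1$, and let $J$ be a proper monomial ideal such that
\begin{itemize}
\item[(a)] $x^{\deg f}\in J$ for every $f\in\B_{i+1}$;
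\item[(b)] $V_\alpha=V$ whenever $x^\alpha\in J$.
\end{itemize}
Then for every $\alpha$
\[
\beta_{i+j,\alpha}(L)\le\sum_{\gamma\vee\delta=\alpha}\beta_{i,\gamma}(L)\,\beta_{j,\delta}(R/J).
\]
\end{theorem}

\begin{proof}
Replace $F_0$ by the free module $V\otimes_\Bbbk R$ generated in degree $0$. The complex $F$ remains a minimal resolution, and its Betti numbers in positive degrees do not change. Let $G$ be the minimal resolution of $R/J$, and let $\gamma\in\mathbb N^m$.

If $x^\gamma\in J$, then $G(\gamma)$ is exact, and by (b) so is $F(\gamma)$. If $x^\gamma\notin J$, then $G(\gamma)=\Bbbk$, and by (a) the complex $F(\gamma)$ vanishes in degrees $>i$. Write $F^{>i}$ for the quotient of $F$ by the subcomplex of terms of homological degree $\le i$. The two cases show that both
\[
(F*G)/(F*G_0)\qquad\text{and}\qquad F^{>i}*G
\]
are exact in every multidegree.

Fix $\alpha$ and let $X=(F*G)[\alpha]$. This is a double complex, and the dimension of $X_{i,j}$ is the sum in the statement. By the previous paragraph:
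\begin{itemize}
\item[(i)] the inclusion of $F[\alpha]=X_{\bullet,0}$ in $X$ is a quasi-isomorphism;
\item[(ii)] the quotient complex $X_{>i,\bullet}$ is exact.
\end{itemize}
Put $l=i+j$ and $Y=X_{\bullet,\le j}$. Since $X_{\bullet,0}\subseteq Y$, it follows from (i) that $\HH_l(Y)\to\HH_l(X)$ is onto, and that $\dim\HH_l(X)=\beta_{l,\alpha}(L)$.

The quotient $Y/X_{\le i,\le j}=X_{>i,\le j}$ agrees with $X_{>i,\bullet}$ in all total degrees $\le l+1$. By (ii) its homology in degree $l$ vanishes, so $\HH_l(X_{\le i,\le j})\to\HH_l(Y)$ is onto. The only term of $X_{\le i,\le j}$ in total degree $l$ is $X_{i,j}$. Hence $\beta_{l,\alpha}(L)\le\dim X_{i,j}$.
\end{proof}

For $L=R/I$ we can take $J=I$.

\begin{corollary}\label{C:submult}
The Betti numbers of a monomial quotient $R/I$ satisfy
\[
\beta_{i+j,\alpha}\le\sum_{\gamma\vee\delta=\alpha}\beta_{i,\gamma}\,\beta_{j,\delta}
\qquad\text{and}\qquad
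\beta_{i+j}\le\beta_i\beta_j
\]
for all $i,j\ge1$ and all $\alpha$.
\end{corollary}

\begin{remark}
The nonvanishing of the right-hand side whenever $\beta_{i+j,\alpha}\ne0$, and with it $t_{i+j}\le t_i+t_j$, is due to \cite{ABHMW}. Theorem~\ref{T:join} also covers every module whose matroid is uniform. There one can take for $J$ the ideal generated by the least common multiples of $r$ of the monomials $x^{\deg a}$, $a\in S$. Indeed, each multidegree of $F_k$ with $k\ge2$ lies above the degrees of a dependent subset of $S$.
\end{remark}

\section{Resolutions from families of subcomplexes}

We turn to constructions. Let $C$ be a finite-dimensional complex of vector spaces with a chosen basis. For $k\ge1$ we let $z_k(C)$ be the dimension of the kernel of $C_k\to C_{k-1}$.

\begin{definition}\label{D:adm}
We call $C$ \emph{admissible} if it is equipped with a family $\cF$ of subsets of the basis such that:
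\begin{itemize}
\item[(i)] $\cF$ covers the basis and is closed under intersection, and each member contains the basis of $C_0$;
\item[(ii)] each member spans a subcomplex with no homology in positive degree;
\item[(iii)] if $c'$ occurs in $\partial c$, then some member contains $c'$ but not $c$.
\end{itemize}
\end{definition}

The next proof adapts the usual way of realizing a lattice by monomials, compare \cite{PV}.

\begin{proposition}\label{P:realize}
Let $C$ be admissible. Over a suitable polynomial ring there is a multigraded module with
\[
\beta_0=\dim C_0,\qquad r_1=\dim\partial C_1,\qquad r_{k+1}=z_k(C)\quad(k\ge1).
\]
If $\dim C_0=1$, it is the quotient by a squarefree monomial ideal.
\end{proposition}

\begin{proof}
Take one variable for each $A\in\cF$, and give the basis element $c$ the squarefree degree $\{A\in\cF\mid c\notin A\}$. The basis of $C_0$ has degree $0$, and no basis element has degree $\mathbf 1=(1,\dots,1)$. If $c'$ occurs in $\partial c$, then $\deg c'<\deg c$ by (ii) and (iii).

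For each $k\ge1$ adjoin to $C_{k+1}$ new basis elements of degree $\mathbf 1$, whose boundaries represent a basis of $\HH_k(C)$. This creates no new cycles and kills all homology in positive degree. The enlarged complex is the frame of a minimal complex $F$.

If $\alpha\ge\mathbf 1$, then $F(\alpha)$ is the whole frame. If $\alpha$ has a negative entry, then $F(\alpha)=0$. In the remaining case $F(\alpha)$ is spanned by the intersection of the members $A$ with $\alpha_A=0$, and this intersection belongs to $\cF$. So $F$ is a resolution. Finally, the image of $\ol F_{k+1}$ is the space of cycles of $C_k$.
\end{proof}

\begin{example}\label{E:HS}
The Hoffman--Singleton graph has $50$ vertices, $175$ edges, girth $5$ and diameter $2$. Each of the $126$ edges outside a breadth-first spanning tree closes a pentagon through the root, and every pentagon through the root arises in this way. So the pentagons span the cycle space, and there are $50\cdot126/5=1260$ of them.

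Attach a $2$-cell to each pentagon. Let $C$ be the augmented cellular chain complex, with the empty cell in degree $0$. Let $\cF$ consist of the following closed subcomplexes: the empty cell, the vertices, the paths with one or two edges, and the filled pentagons. A member containing two nonadjacent vertices contains their unique common neighbor, and so $\cF$ is closed under intersection. Thus $C$ is admissible, with $z_1=49$, $z_2=126$ and $z_3=1134$. We obtain a monomial ideal whose quotient has Betti sequence
\[
(1,\ 50,\ 175,\ 1260,\ 1134).
\]
This is not an $f$-vector, since $350^{3/2}/6<1092$. The example was suggested by the theorem of Azarija and Klav\v zar \cite{AK} that Moore graphs are extremal for the number of convex cycles.
\end{example}

The following lifting is modeled on the expansion functor of Bayati and Herzog \cite{BaH}. Let $i\ge1$, and let $F$ be a minimal resolution of length $i+1$ over $\Bbbk[x_1,\dots,x_n]$ with squarefree degrees. We assume that $F_0$ is generated in degree $0$, that $F_{i+1}$ has a single basis element $z$, and that $z$ is the only basis element of degree $[n]$.

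\begin{definition}\label{D:lift}
Let $q\ge1$, and let $\cW$ be a set of functions $[n]\to[q]$. The \emph{lift} $C(F,\cW)$ has as its basis the pairs $(f,\phi)$, where $f$ is a basis element of $F$ and $\phi$ is a function from the set $\deg f$ to $[q]$. For $f=z$ we require that $\phi\in\cW$. If $\partial f=\sum c_{f'}f'$ in $\ol F$, we put
\[
\partial(f,\phi)=\sum c_{f'}\,(f',\phi|_{\deg f'}).
\]
\end{definition}

Restriction of functions is transitive, so $\partial^2=0$.

\begin{lemma}\label{L:lift}
The complex $C=C(F,\cW)$ is admissible, and $\partial C_1=\partial\ol F_1$. For $k\le i$ we have $\dim C_k=\sum_{f\in\B_k}q^{|\deg f|}$. For every integer $N$ with $0\le N\le q^n-\dim C_i$, the set $\cW$ can be chosen so that $z_{i+1}(C)=N$.
\end{lemma}

\begin{proof}
Let $\psi\colon U\to[q]$ be a function such that either $U\subsetneq[n]$, or $U=[n]$ and $\psi\in\cW$. Put
\[
A_\psi=\{(f,\psi|_{\deg f})\mid\deg f\subseteq U\}.
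\]
This set spans a subcomplex isomorphic to $F(U)$, which gives (ii). We have $A_\psi\cap A_{\psi'}=A_{\psi''}$, where $\psi''$ is the restriction of $\psi$ to the set on which $\psi$ and $\psi'$ are defined and agree. Also $(f,\phi)\in A_\phi$, so (i) holds. If $(f',\phi')$ occurs in $\partial(f,\phi)$, then $\deg f'\subsetneq\deg f$. So $A_{\phi'}$ does not contain $(f,\phi)$, which gives (iii). The formulas for $\partial C_1$ and $\dim C_k$ are immediate.

Now add the $q^n$ functions to $\cW$ one at a time. At each step $z_{i+1}(C)$ increases by $0$ or $1$. It starts at $0$, and it ends at a value not less than $q^n-\dim C_i$.
\end{proof}

\section{The Betti sequences that occur}

We lift two classical resolutions whose last shift is much larger than the preceding one.

\begin{lemma}\label{L:blocks}
For each $i\ge1$ there is a constant $c_i$ with the following property. For every $N\ge1$ there is an admissible complex $C$ of each of the two kinds below, with $C_k=0$ for $k>i+1$, with $\partial C_1=C_0$, and with $z_{i+1}(C)=N$.
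\begin{itemize}
\item[(a)] $\dim C_k\le c_i(\log2N)^i$ for all $k\le i$.
\item[(b)] $\dim C_0=1$, and $\dim C_k\le c_i\sqrt N\,(\log2N)^{i-1}$ for all $k\le i$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $n>i$, and consider the ideal generated by all squarefree monomials of degree $n-i$ in $n$ variables. Its quotient is Cohen--Macaulay of codimension $i+1$. Let $0\le k\le i$. By Hochster's formula, the basis of its resolution in homological degree $i+1-k$ consists of $\binom{n-k-1}{i-k}$ elements in each squarefree degree of size $n-k$.

Let $F$ be the dual of this resolution, shifted so that degrees are replaced by their complements. Then $F$ resolves a torsion module, and $F_{i+1}$ has a single basis element, of degree $[n]$. For $k\le i$ the module $F_k$ has $\binom nk\binom{n-k-1}{i-k}\le n^i$ basis elements, all with degrees of size $k$. So the lift with $q=2$ has $\dim C_k\le(2n)^i$ for $k\le i$.

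Choose $n_0>i$ such that $(2n)^i\le2^{n-1}$ for all $n\ge n_0$. Take the least $n\ge n_0$ with $2^{n-1}\ge N$. Then $N\le2^n-\dim C_i$, so Lemma~\ref{L:lift} applies. Moreover $n\le n_0+\log2N$, which gives the bound.

(b) Let $d\ge1$ and $n=2d+i+1$. Let $F$ resolve the Stanley--Reisner ring of the boundary of the cyclic polytope of dimension $2d$ with $n$ vertices. This ring is Gorenstein of codimension $i+1$, and $F_{i+1}$ is generated in degree $[n]$. Every set of $d$ vertices is a face, so for $k\ge1$ the degrees of $F_k$ have size at least $d+k$. By self-duality, for $1\le k\le i$ they have size at most $n-(d+i+1-k)=d+k$.

Thus $F$ is pure, with shifts $d_k=d+k$ for $1\le k\le i$ and $d_{i+1}=n$. The Herzog--K\"uhl formula \cite{HK} gives, for $1\le k\le i$,
\[
\rank F_k=\prod_{\substack{1\le j\le i+1\\ j\ne k}}\frac{d_j}{|d_j-d_k|}
\le(d+i)^{i-1}\frac n{d+1}\le(i+1)(d+i)^{i-1}.
\]
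So the lift with $q=2$ has $\dim C_0=1$, and $\dim C_k\le M_d=(i+1)(d+i)^{i-1}2^{d+i}$ for $k\le i$.

Choose $d_0\ge1$ such that $M_d\le2^{2d+i}=2^{n-1}$ for all $d\ge d_0$. Take the least $d\ge d_0$ with $4^d\ge N$. Then $N\le2^n-\dim C_i$, so Lemma~\ref{L:lift} applies. Moreover $2^d\le2^{d_0}\sqrt N$, which gives the bound.
\end{proof}

The realization theorem follows by assembling these complexes.

\begin{theorem}\label{T:main}
For each $p\ge2$ there is a constant $c$ such that the following holds, over every field, for all positive integers $r_1,\dots,r_p$.
\begin{itemize}
\item[(a)] If $r_k\ge c\,(\log2r_l)^{l-2}$ whenever $1\le k<l\le p$, then
\begin{equation}\label{E:seq}
(r_1,\ r_1+r_2,\ r_2+r_3,\ \dots,\ r_{p-1}+r_p,\ r_p)
\end{equation}
is the Betti sequence of a multigraded module.
\item[(b)] If $r_1=1$, and $r_k\ge c\sqrt{r_l}\,(\log2r_l)^{l-3}$ whenever $2\le k<l\le p$, then \eqref{E:seq} is the Betti sequence of the quotient by a squarefree monomial ideal.
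\end{itemize}
\end{theorem}

\begin{proof}
Take $c=2p\max(1,c_1,\dots,c_p)$. For $l=p,p-1,\dots,3$ in turn, put
\[
N_l=r_l-\sum_{l'>l}z_{l-1}(C^{l'}).
\]
Let $C^l$ be the complex given by the corresponding part of Lemma~\ref{L:blocks}, with $i=l-2$ and $N=N_l$.

We check by descending induction that $1\le N_l\le r_l$. If this holds for all $l'>l$, then the lemma and the hypothesis give
\begin{equation}\label{E:small}
\dim C^{l'}_{k-1}\le\frac{r_k}{2p}\qquad\text{for }k<l',
\end{equation}
where $k\ge1$ in case (a) and $k\ge2$ in case (b). Taking $k=l$ gives $N_l\ge r_l/2$, as required. In particular \eqref{E:small} holds for every $l'\ge3$. Since $C^l$ vanishes above degree $l-1$, the construction gives
\begin{equation}\label{E:sum}
\sum_{l}z_{k-1}(C^l)=r_k\qquad\text{for }3\le k\le p,
\end{equation}
and this sum is zero for $k>p$.

(a) Apply Proposition~\ref{P:realize} to each $C^l$, and take the direct sum of the resulting modules over a common polynomial ring. It is a torsion module, because $\partial C^l_1=C^l_0$. By \eqref{E:sum} its differentials have the required ranks from the third on. By \eqref{E:small} its first two ranks are less than $r_1$ and $r_2$. The module $R/(x_1,x_2)^N$ has ranks $(1,N)$, so one summand of this form corrects the second rank. Copies of $R/(x_1)$ then correct the first.

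(b) Identify the one-dimensional spaces $C^l_0$ with a single space with basis element $1$, and let $C$ be the sum of the $C^l$ along it. By \eqref{E:small} we have $\dim C_1\le r_2$. Adjoin further basis elements $a$ to $C_1$, with $\partial a=1$, until $\dim C_1=r_2+1$. Let $\cF$ consist of $\{1\}$, the sets $\{1,a\}$, and the members of the families of all the $C^l$. Members coming from different pieces meet in $\{1\}$, so $C$ is admissible. We have $z_1(C)=r_2$, and $z_{k-1}(C)=r_k$ for $3\le k\le p$ by \eqref{E:sum}. Proposition~\ref{P:realize} gives the ideal.
\end{proof}

We first read off the consequences for monomial ideals.

\begin{corollary}\label{C:ideals}
Let $i\ge1$, and let $M_i(n)$ be the largest value of $\beta_{i+1}(R/I)$ over all monomial ideals with $\beta_i(R/I)\le n$, in any number of variables. There is an $\varepsilon_i>0$ such that for all large $n$
\[
\varepsilon_i\,\frac{n^2}{(\log n)^{2i-2}}\le M_i(n)\le\frac{n(n-1)}{i+1}.
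\]
The lower bound is reached by ideals with $\beta_k\le n$ for all $k\le i$. For $i\ge2$ these ideals violate the Kruskal--Katona inequality between $\beta_i$ and $\beta_{i+1}$.
\end{corollary}

\begin{proof}
The upper bound is Theorem~\ref{T:ideals}. For the lower bound let $s=\lfloor n/2\rfloor$ and $p=i+2$, and put
\[
r_1=1,\qquad r_2=\dots=r_{i+1}=s,\qquad r_{i+2}=\bigl\lfloor\varepsilon s^2/(\log s)^{2i-2}\bigr\rfloor.
\]
If $\varepsilon>0$ is small enough and $s$ is large, the hypothesis of Theorem~\ref{T:main}(b) holds. The resulting ideal has $\beta_k\le n$ for $k\le i$, and $\beta_{i+1}\ge r_{i+2}$. For $i\ge2$ and large $n$ this exceeds $n^{(i+1)/i}$.
\end{proof}

In the same ideals, each inequality $\beta_{i+1}\le\beta_k\beta_{i+1-k}$ of Corollary~\ref{C:submult} is sharp up to a polylogarithmic factor.

For modules, Theorem~\ref{T:main}(a) should be compared with the necessary condition $\beta_k\ge\frac12\log\beta_l$ from \eqref{E:Be}.

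\begin{corollary}\label{C:modules}
For each $i\ge1$ there is an $\varepsilon>0$ such that, for all large $n$, some multigraded module has $\beta_i\le n$ and $\beta_{i+1}\ge2^{\varepsilon n^{1/i}}$. For large $n$, these two numbers are not consecutive Betti numbers of any monomial quotient.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{T:main}(a) with $p=i+2$, with $r_1=\dots=r_{i+1}=\lfloor n/2\rfloor$, and with $r_{i+2}=\lceil2^{\varepsilon n^{1/i}}\rceil$. The last assertion follows from Theorem~\ref{T:ideals}, since $\beta_{i+1}$ exceeds $n^2$.
\end{proof}

\begin{remark}
The exponent in Theorem~\ref{T:modules} has to grow with $r$. Lift the resolution in the proof of Lemma~\ref{L:blocks}(a), using all functions $[n]\to[q]$, and let $q\to\infty$ with $n$ fixed. The resulting modules have $r=\binom{n-1}i$, $\beta_i=O(q^i)$ and $\beta_{i+1}\ge q^n$. So the best exponent for this $r$ is at least $n/i$. For $i=1$ this equals $r+1$, and for $i\ge2$ we do not know the best value. We also do not know whether Corollary~\ref{C:submult} can be improved to $\binom{i+j}i\beta_{i+j}\le\beta_i\beta_j$. For $j=1$ this follows from Theorem~\ref{T:ideals}.
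\end{remark}

Our last example shows that the theorem of \cite{HKM} on chordal graphs does not extend to all graphs.

\begin{example}\label{E:edge}
Replace each vertex of a pentagon by $q$ pairwise nonadjacent copies, and let $I$ be the edge ideal of the resulting graph. The graph has no triangle, and no induced subgraph consisting of two disjoint edges. By Hochster's formula, $\beta_2(R/I)$ is therefore the number of paths with two edges, which is $5q\binom{2q}2<10q^3$. Each of the $q^5$ induced pentagons contributes $1$ to $\beta_3(R/I)$. For $q\ge223$ we have $q^5>(20q^3)^{3/2}/6$, so the Betti sequence of $R/I$ is not an $f$-vector.
\end{example}

\begin{thebibliography}{ABHMW}

\bibitem[ABHMW]{ABHMW}
K.~Adiprasito, A.~Bj\"orner, J.~Hakavuori, M.~Margaritis and V.~Welker,
\emph{Subadditivity of shifts, Eilenberg--Zilber shuffle products and cohomology of lattices}, preprint, 2024.

\bibitem[AK]{AK}
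J.~Azarija and S.~Klav\v zar,
\emph{Moore graphs and cycles are extremal graphs for convex cycles}, J. Graph Theory \textbf{80} (2015).

\bibitem[BaH]{BaH}
S.~Bayati and J.~Herzog,
\emph{Expansions of monomial ideals and multigraded modules}, Rocky Mountain J. Math. \textbf{44} (2014).

\bibitem[BPS]{BPS}
D.~Bayer, I.~Peeva and B.~Sturmfels,
\emph{Monomial resolutions}, Math. Res. Lett. \textbf{5} (1998).

\bibitem[Be]{Be}
A.~Beecher,
\emph{Upper bounds for Betti numbers of multigraded modules}, arXiv:math/0611407.

\bibitem[BR]{BR}
M.~Brun and T.~R\"omer,
\emph{Betti numbers of $\mathbb Z^n$-graded modules}, Comm. Algebra \textbf{32} (2004).

\bibitem[Br]{Br}
W.~Bruns,
\emph{``Jede'' endliche freie Aufl\"osung ist freie Aufl\"osung eines von drei Elementen erzeugten Ideals}, J. Algebra \textbf{39} (1976).

\bibitem[BH]{BH}
W.~Bruns and J.~Herzog,
\emph{Cohen--Macaulay rings}, revised edition, Cambridge University Press, 1998.

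\bibitem[CT]{CT}
H.~Charalambous and A.~Tchernev,
\emph{Betti numbers of multigraded modules of generic type}, arXiv:1004.5472.

\bibitem[H]{H}
J.~Herzog,
\emph{A generalization of the Taylor complex construction}, Comm. Algebra \textbf{35} (2007).

\bibitem[HK]{HK}
J.~Herzog and M.~K\"uhl,
\emph{On the Betti numbers of finite pure and linear resolutions}, Comm. Algebra \textbf{12} (1984).

\bibitem[HS]{HS}
J.~Herzog and H.~Srinivasan,
\emph{On the subadditivity problem for maximal shifts in free resolutions}, in: Commutative Algebra and Noncommutative Algebraic Geometry II, MSRI Publ. \textbf{68}, 2015.

\bibitem[HKM]{HKM}
T.~Hibi, K.~Kimura and S.~Murai,
\emph{Betti numbers of chordal graphs and $f$-vectors of simplicial complexes}, J. Algebra \textbf{323} (2010).

\bibitem[PV]{PV}
I.~Peeva and M.~Velasco,
\emph{Frames and degenerations of monomial resolutions}, Trans. Amer. Math. Soc. \textbf{363} (2011).

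\bibitem[T]{T}
A.~Tchernev,
\emph{Representations of matroids and free resolutions for multigraded modules}, Adv. Math. \textbf{208} (2007).

\end{thebibliography}

\end{document}
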